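\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\title{$G_2$-instantons with arbitrary gauge group\\ on Aloff-Wallach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Ball-Oliveira existence criterion for invariant $G_2$-instantons on the Aloff-Wallach spaces $X_{k,l}$ from $SO(3)$ to every compact connected gauge group. For their coclosed $G_2$-structures, away from four explicit walls, we determine exactly which homogeneous bundles carry an invariant instanton besides the canonical Abelian one. We then show that on each $X_{k,l}$ there is an open set of these structures for which every compact simple adjoint group is the holonomy group of an invariant instanton. Each $X_{k,l}$ also has a nearly parallel structure with irreducible instantons for all the groups $PU(2n)$, $SO(2n+1)$, $F_4$, $E_7$ and $E_8$.
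\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Donaldson and Segal \cite{DS} proposed counting $G_2$-instantons, and homogeneous spaces are among the few places where one can watch these solutions appear and disappear as the $G_2$-structure moves. Ball and Oliveira \cite{BO} did this on the Aloff-Wallach spaces, for the gauge groups $U(1)$ and $SO(3)$. For the same two groups, Chi and Sol\'e-Farr\'e \cite{CS} recently studied $Spin(7)$-instantons on manifolds with these spaces as principal orbits. They also located the value of $k/l$ at which one of the nearly parallel structures loses its irreducible $SO(3)$-instanton.

Less is known for larger groups. Haupt, Ivanova, Lechtenfeld and Popov \cite{HILP} reduced the instanton equation on a rank $3$ bundle to a matrix equation and listed solutions on $X_{1,1}$. Geipel \cite{G} studied quiver bundles for the Sasaki-Einstein structure on $X_{1,1}$. In addition, every nearly parallel structure has a canonical instanton on its tangent bundle \cite{HN}. In this paper we treat all compact gauge groups and all $k,l$ together.

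\subsection{Preliminaries}

Let $\varphi$ be a $G_2$-structure and $\psi=\ast\varphi$. A connection with curvature $F$ is a $G_2$-instanton if $F\wedge\psi=0$. The structure is coclosed if $d\psi=0$, and nearly parallel if $d\varphi=\kappa\psi$ for a constant $\kappa\neq0$. In the latter case instantons are Yang-Mills connections \cite{HN}. We call a $G$-connection \emph{non-Abelian} if its holonomy group is non-Abelian, and \emph{irreducible} if its holonomy group is all of $G$.

Let $k,l$ be coprime integers, $m=-k-l$, and $X_{k,l}=SU(3)/U(1)_{k,l}$. The isotropy weights are
$$(n_1,n_2,n_3)=(k-l,\ l-m,\ m-k).$$
We use the $4$-parameter family $\cC$ of homogeneous coclosed $G_2$-structures from \cite{CMS,BO}, and the functions $\Delta,\sigma_1,\sigma_2,\sigma_3$ on $\cC$ from \cite{BO}. These are recalled in section \ref{ss:geometry}.

Throughout, $G$ is a compact connected Lie group. Homogeneous $G$-bundles $P_\lambda$ over $X_{k,l}$ are given by elements $\lambda\in i\g$ with $\exp(2\pi i\lambda)=1$. We write $\g_n\subset\g^\C$ for the $n$-eigenspace of $\mathrm{ad}\,\lambda$. If $\Delta\ne0$, then $P_\lambda$ carries a canonical Abelian instanton $A_\lambda$, induced from the circle bundle $SU(3)\to X_{k,l}$.

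\subsection{Summary of the main results}

For $G=SO(3)$ and $n_1n_2n_3\neq0$, the main theorem of \cite{BO} says that an irreducible invariant instanton exists exactly when the bundle has weight $\pm n_j$ for some $j$ with $\sigma_j>0$. In section \ref{sec:gauge} we prove the corresponding result for every $G$.

\begin{theorem}\label{thm:criterion}
Let $k,l$ and $G$ be arbitrary, and let $\varphi\in\cC$ have $\Delta\sigma_1\sigma_2\sigma_3\neq0$. Then $P_\lambda$ carries an invariant $G_2$-instanton other than $A_\lambda$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] For some $j$, we have $\sigma_j>0$ and a root of $G$ takes the value $n_j$ on $\lambda$.
\item[(b)] All three $\sigma_j$ are negative and $[\g_{n_1},\g_{n_2}]\neq0$.
\end{enumerate}
In case (a) the instanton can be chosen non-Abelian. Hence, if some $\sigma_j$ is positive, $P_\lambda$ carries a non-Abelian invariant instanton if and only if (a) holds.
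\end{theorem}

Case (b) cannot occur for $SO(3)$ when $n_1n_2n_3\ne0$. One would like to say ``non-Abelian'' in case (b) too, but this is false. Example \ref{ex:wall} shows that, when all $\sigma_j<0$, the existence of non-Abelian instantons is not determined by the bundle and the signs of the $\sigma_j$. We also prove that the invariant moduli space is compact whenever $\Delta n_1n_2n_3\neq0$, see proposition \ref{prop:compact}.

The instantons used to prove theorem \ref{thm:criterion} have small holonomy. In section \ref{sec:irreducible} we construct irreducible ones from matchings of Dynkin diagrams. The structures in $\cC$ depend on $a_1,a_2,a_3>0$ and $D\ne0$, where $|D|$ measures the length of the fibres of $X_{k,l}\to SU(3)/T^2$.

\begin{theorem}\label{thm:all}
Fix $k,l$ and $a_1,a_2,a_3$ with $\Delta\neq0$. There is $D_0>0$ such that, if $D\Delta<0$ and $|D|>D_0$, then every compact simple adjoint group $G\neq PU(3)$ is the gauge group of an irreducible invariant $G_2$-instanton on $X_{k,l}$. If the ratio of two of the $a_j$ lies in $(\frac12,2)$, then $PU(3)$ occurs as well.
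\end{theorem}

Note that $D_0$ does not depend on $G$. Section \ref{sec:np} concerns the nearly parallel structures, where no large parameter is available. One of them, denoted $\varphi^-$ as in \cite{BO}, has irreducible instantons of unbounded rank.

\begin{theorem}\label{thm:np}
On every $X_{k,l}$, the nearly parallel structure $\varphi^-$ admits irreducible invariant $G_2$-instantons for each of the following adjoint groups:
\begin{itemize}
\item $PU(N)$, for all $N\geq4$ with $N\not\equiv1 \pmod 4$;
\item $SO(2n+1)$, for all $n\geq1$;
\item $F_4$, $E_7$ and $E_8$.
\end{itemize}
\end{theorem}

Finally, Ball and Oliveira found that their irreducible instantons on the nearly parallel $X_{1,-1}$ are Yang-Mills unstable, and asked when stability holds. The instability turns out to be general.

\begin{theorem}\label{thm:unstable}
Let $\varphi\in\cC$ be nearly parallel. For any $G$, every instanton of $SU(2)$ type (definition \ref{def:su2}) is unstable as a Yang-Mills connection. If $n_1n_2n_3\neq0$, this includes every irreducible invariant $SO(3)$-instanton.
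\end{theorem}

\section{Aloff-Wallach spaces}

This section fixes notation. Indices $j$ are taken modulo $3$, with $j'=j+1$ and $j''=j+2$.

\subsection{The coclosed $G_2$-structures}\label{ss:geometry}

Let $u=\mathrm{diag}(k,l,m)$, so that $U(1)_{k,l}=\exp(i\mathbb{R}u)$. Let $E_1,E_2,E_3$ be the matrix units in positions $(1,2),(2,3),(3,1)$, and put $h_j=[E_j,E_j^*]$. Then
$$[u,E_j]=n_jE_j,\qquad [E_{j'},E_{j''}]=E_j^*,\qquad [E_j,E_r^*]=0\quad(r\ne j).$$
Let $\theta_j$ be the corresponding entries of the Maurer-Cartan form, and put $\omega_j=\frac i2\theta_j\wedge\bar\theta_j$ and $\Omega=\theta_1\wedge\theta_2\wedge\theta_3$. Set $(q_1,q_2,q_3)=(m,k,l)$. For $D\neq0$, let $\eta$ be the real left-invariant $1$-form which vanishes on off-diagonal matrices and has $\eta(ih_j)=Dq_j/2$. It vanishes on $iu$. The Maurer-Cartan equations give
\begin{equation}\label{eq:MC}
d\eta=-D\sum q_j\omega_j,\qquad d\omega_j=\mathrm{Im}\,\Omega,\qquad d\Omega=4\sum\omega_{j'}\wedge\omega_{j''}.
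\end{equation}
For $a_1,a_2,a_3>0$, put $p_j=a_{j'}a_{j''}$, $V=\sqrt{a_1a_2a_3}$ and $|a|=a_1+a_2+a_3$. The family $\cC$ consists of the coclosed structures
$$\varphi=\eta\wedge\sum a_j\omega_j+V\,\mathrm{Re}\,\Omega,\qquad \psi=\sum p_j\,\omega_{j'}\wedge\omega_{j''}-V\eta\wedge\mathrm{Im}\,\Omega,$$
with metric $\eta^2+\sum a_j|\theta_j|^2$. Define
\begin{equation}\label{eq:sigma}
\Delta=\sum p_jq_j,\qquad c=\frac{D\Delta}{V},\qquad \sigma_j=2p_j-p_{j'}-p_{j''}-ca_j.
\end{equation}
In particular $\sum\sigma_j=-c|a|$.

Up to multiplying $\varphi$ by a nonzero constant, this is the family of \cite{BO}. There $(a_1,a_2,a_3)=(A^2,B^2,C^2)$, and their $D$ and $\sigma_j$ are ours multiplied by $s$ and $3s^2$ respectively, where $3s^2=k^2+kl+l^2$.

\subsection{Invariant connections}

Let $X\mapsto X^*$ be the antilinear map of $\g^\C$ which is $-1$ on $\g$. Fix an invariant complex bilinear form $B$ such that $\langle X,X'\rangle=B(X,X'^*)$ is a Hermitian inner product. For simple $G$ we give long roots squared length $2$. Choose a maximal Abelian subspace $\ft\subset i\g$ containing $\lambda$, and regard roots as elements of $\ft$. A unit root vector $e_\beta$ satisfies $[e_\beta,e_\beta^*]=\beta$.

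We use Wang's results \cite{W}, see also \cite[\S II.11]{KN}. Invariant connections on $P_\lambda$ correspond to $U(1)_{k,l}$-equivariant linear maps $\Lambda:\su(3)\to\g$ whose complex linear extension has $\Lambda(u)=\lambda$. Thus $Z_j=\Lambda(E_j)$ lies in $\g_{n_j}$, and diagonal matrices are sent into $\g_0$. The curvature is
$$F(X,X')=[\Lambda X,\Lambda X']-\Lambda[X,X'].$$
In particular
\begin{equation}\label{eq:curv}
F(E_{j'}^*,E_{j''}^*)=Z_j-[Z_{j'},Z_{j''}]^*,\qquad F(E_j,E_r^*)=[Z_j,Z_r^*]\quad(r\neq j).
\end{equation}
The holonomy algebra is the smallest subspace of $\g$ which contains the values of $F$ and is stable under brackets with $\Lambda(\su(3))$.

\begin{lemma}\label{lem:hol}
\begin{enumerate}
\item If one of the elements \eqref{eq:curv} is a nonzero root vector, then the connection is non-Abelian.
\item Suppose $G$ is simple and the $Z_j,Z_j^*$ generate $\g^\C$. Then the connection is irreducible or flat, and it can be flat only if $\g\cong\su(3)$.
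\end{enumerate}
\end{lemma}
\begin{proof}
In the first case the complexified holonomy algebra contains $e_\beta$ and $e_\beta^*$. In the second the holonomy algebra is an ideal of $\g$. If it is zero, then $\Lambda$ is a surjective homomorphism.
\end{proof}

\section{Gauge theory on $X_{k,l}$ for an arbitrary group}\label{sec:gauge}

From now on $\Delta\neq0$, so $c\neq0$. In \ref{ss:eq} we reduce the instanton equation to a cubic equation in $\g^\C$, and in \ref{ss:roots} we describe solutions built from root vectors. Theorem \ref{thm:criterion} is proved in \ref{ss:criterion}, and \ref{ss:examples} contains two examples.

\subsection{$G_2$-instantons}\label{ss:eq}

Matrix equations for invariant instantons appear in \cite{HILP}. We eliminate from them the component of the connection along $\eta$.

\begin{proposition}\label{prop:eq}
Invariant $G_2$-instantons on $P_\lambda$ correspond bijectively, through $Y_j=\sqrt{p_j}\,Z_j$, to the triples $Y_j\in\g_{n_j}$ satisfying
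\begin{equation}\label{eq:main}
[\mu,Y_j]=\sigma_jY_j+c\,[Y_{j'},Y_{j''}]^*,\qquad\text{where }\ \mu=\sum_r[Y_r,Y_r^*].
\end{equation}
\end{proposition}
\begin{proof}
The vectors dual to $\theta_j,\bar\theta_j$ are $E_j,-E_j^*$. Let $\xi$ be diagonal with $\eta(\xi)=1$. Up to complex conjugation, the components of $F\wedge\psi$ are those along $\omega_1\wedge\omega_2\wedge\omega_3$ and $\eta\wedge\theta_j\wedge\omega_{j'}\wedge\omega_{j''}$. They vanish if and only if
$$\sum p_jF(E_j,E_j^*)=0,\qquad p_jF(\xi,E_j)=-2iV\,F(E_{j'}^*,E_{j''}^*).$$
Let $\delta=\sum p_jh_j$. The first equation says $\Lambda(\delta)=\mu$, and $\mu$ lies in $\g_0$. As $\eta(i\delta)=cV/2\neq0$, the matrices $u,\delta$ span the diagonal ones. So the first equation determines $\Lambda$ from $Y$ and imposes nothing more.

Now take $\xi=2i\delta/(cV)$. Since $[\delta,E_j]=(\sigma_j+ca_j)E_j$, the second equation reads
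$$p_j\big([\mu,Z_j]-(\sigma_j+ca_j)Z_j\big)=cV^2\big([Z_{j'},Z_{j''}]^*-Z_j\big).$$
This is \eqref{eq:main}, because $V^2=p_ja_j=\sqrt{p_1p_2p_3}$.
\end{proof}

The solution $Y=0$ is the instanton $A_\lambda$; for it $\Lambda$ takes values in $i\mathbb{R}\lambda$. For any $Y$, put
$$S_j=[Y_j,Y_j^*],\qquad W=B(Y_1,[Y_2,Y_3]).$$
The Jacobi identity and the invariance of $B$ give the standard formula
\begin{equation}\label{eq:SS}
\langle S_j,S_r\rangle=|[Y_j,Y_r^*]|^2-|[Y_j,Y_r]|^2 .
\end{equation}
Also $n_j|Y_j|^2=\langle\lambda,S_j\rangle$. Hence $S_j=0$ forces $Y_j=0$ unless $n_j=0$.

\begin{lemma}\label{lem:id}
For a solution of \eqref{eq:main}, the number $W$ is real and
\begin{align}
|a|\,W&=\sum|[Y_{j'},Y_{j''}]|^2,\label{eq:W}\\
\langle\mu,S_j\rangle&=\sigma_j|Y_j|^2+cW,\label{eq:pair}\\
\sum|[\mu,Y_j]|^2&=\sum\sigma_j\langle\mu,S_j\rangle.\label{eq:second}
\end{align}
If $W=0$, then $Y_j=0$ whenever $\sigma_j<0$, and also whenever $\sigma_j=0\ne n_j$.
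\end{lemma}
\begin{proof}
The invariance of $W$ gives $\sum B([\mu,Y_j],[Y_{j'},Y_{j''}])=0$. Inserting \eqref{eq:main} and $\sum\sigma_j=-c|a|$ yields \eqref{eq:W}. Pairing \eqref{eq:main} with $Y_j$ yields \eqref{eq:pair}. Next, bracket \eqref{eq:main} with $Y_j^*$ and sum over $j$. The terms containing $c$ cancel by the Jacobi identity, and pairing the result with $\mu$ yields \eqref{eq:second}.

If $W=0$, the $Y_j$ commute by \eqref{eq:W}. Then \eqref{eq:SS} and \eqref{eq:pair} give $\sigma_j|Y_j|^2\geq|S_j|^2$, which proves the last claim.
\end{proof}

\begin{proposition}\label{prop:compact}
If $n_1n_2n_3\neq0$, the set of invariant $G_2$-instantons on $P_\lambda$ is compact.
\end{proposition}
\begin{proof}
The set is closed. Put $R^2=\sum|Y_j|^2$ and $M^2=\sum|[\mu,Y_j]|^2$. We have $M^2\leq C|\mu|R^2$ by \eqref{eq:second}, and $|\mu|^2=\sum\langle[\mu,Y_j],Y_j\rangle\leq MR$. So $M=O(R^{5/3})$ and $|\mu|=O(R^{4/3})$.

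Suppose $R\to\infty$ along a sequence of solutions. By these bounds and \eqref{eq:main}, a subsequence of $Y/R$ converges to a commuting triple of norm $1$ with $\sum S_j=0$. By \eqref{eq:SS} each $S_j$ of the limit vanishes. So the limit is zero, a contradiction.
\end{proof}

\begin{definition}\label{def:su2}
Suppose $\sigma_j>0$, and let $0\ne e\in\g_{n_j}$ and $h=[e,e^*]$ satisfy $[h,e]=2e$. Then $Y_j=\sqrt{\sigma_j/2}\,e$, $Y_{j'}=Y_{j''}=0$ solves \eqref{eq:main}. We say this instanton is of $SU(2)$ type.
\end{definition}

Conversely, a solution with exactly one nonzero $Y_j$ and $\sigma_j>0$ has this form. So lemma \ref{lem:id} gives a complete list in the following situation.

\begin{corollary}
If $\sigma_j>0>\sigma_{j'},\sigma_{j''}$ and $[\g_{n_1},\g_{n_2}]=0$, then the invariant instantons on $P_\lambda$ are $A_\lambda$ and those of $SU(2)$ type.
\end{corollary}

\subsection{Instantons from roots}\label{ss:roots}

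A \emph{triangle} is a triple $(\beta_1,\beta_2,\beta_3)$ with sum zero, consisting of three roots, or of two roots and $0$. We say that $\beta_j$ has type $j$. There are unit vectors $e_{\beta_j}$ of weight $\beta_j$, and a number $N>0$, such that
$$[e_{\beta_j},e_{\beta_j}^*]=\beta_j,\qquad [e_{\beta_{j'}},e_{\beta_{j''}}]^*=Ne_{\beta_j}.$$
Indeed, for three roots we choose phases making $N=B(e_{\beta_1},[e_{\beta_2},e_{\beta_3}])$ positive. For $(0,\beta,-\beta)$ and its cyclic permutations we take $\beta/|\beta|$, $e_\beta$ and $e_\beta^*$.

For three roots, $N^2=\frac12q(1+p)|\beta_1|^2$, where $\beta_2-p\beta_1,\dots,\beta_2+q\beta_1$ is the root string \cite[Ch.~II]{Kn}. So for simple $G$ we have $N^2\geq\frac13$. Moreover $N^2=\frac12|\beta_1|^2$ if the roots in the plane of the triangle form a system of type $A_2$, and $N=1$ if they form one of type $B_2$.

A \emph{single} is a root together with a type $j\in\{1,2,3\}$.

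\begin{definition}
A system on $P_\lambda$ is a finite collection of triangles and singles, called its members, with the following properties.
\begin{enumerate}
\item Every $\beta$ of type $j$ has $\langle\beta,\lambda\rangle=n_j$.
\item Let $\beta,\gamma$ belong to different members. If their types agree, $\beta-\gamma$ is neither a root nor zero. If their types differ, $\beta+\gamma$ is neither a root nor zero.
\end{enumerate}
\end{definition}

For $\mu\in\ft$ and $\beta$ of type $j$, put $t_\beta=\langle\beta,\mu\rangle-\sigma_j$. On a triangle we abbreviate $t_j=t_{\beta_j}$. Note that $t_1+t_2+t_3=c|a|$.

\begin{lemma}\label{lem:ansatz}
Given a system, suppose that $\mu\in\ft$ has $t_\gamma=0$ for every single $\gamma$, and that $t_1,t_2,t_3$ are nonzero and of one sign on every triangle. Suppose also that, for some numbers $x_\gamma>0$,
\begin{equation}\label{eq:fix}
\mu=\sum_{\text{triangles}}\ \sum_j\frac{t_{j'}t_{j''}}{c^2N^2}\,\beta_j+\sum_{\text{singles}}x_\gamma\gamma .
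\end{equation}
Then \eqref{eq:main} has a solution $Y_j=\sum_{\beta\text{ of type }j}y_\beta e_\beta$ with every $y_\beta\neq0$.
\end{lemma}
\begin{proof}
Put $y_\gamma=\sqrt{x_\gamma}$ on singles. On a triangle put
$$y_{\beta_j}=\mathrm{sign}(ct_1)\,\frac{\sqrt{t_{j'}t_{j''}}}{|c|N}.$$
By property 2, no cross terms between members occur in $S_j$ or in $[Y_{j'},Y_{j''}]$. Thus $\sum S_j=\sum y_\beta^2\beta=\mu$. Equation \eqref{eq:main} becomes $t_\gamma y_\gamma=0$ on singles and $t_jy_{\beta_j}=cNy_{\beta_{j'}}y_{\beta_{j''}}$ on triangles. Both hold.
\end{proof}

\subsection{The existence criterion}\label{ss:criterion}

\begin{proposition}\label{prop:triangle}
Suppose all $\sigma_j<0$, and let $(\beta_1,\beta_2,\beta_3)$ be a triangle with $\langle\beta_j,\lambda\rangle=n_j$. Then there is an instanton on $P_\lambda$ with each $Y_j$ a nonzero multiple of $e_{\beta_j}$. It is non-Abelian if some $\beta_j-\beta_r$ is a root.
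\end{proposition}
\begin{proof}
The set of $\mu$ in the span of the $\beta_j$ with all $t_j\geq0$ is compact and contains $0$. On it we maximize
\begin{equation}\label{eq:Psi}
\Psi(\mu)=\frac{t_1t_2t_3}{c^2N^2}-\frac12|\mu|^2 .
\end{equation}
We have $\Psi(0)>0$, while $\Psi\leq0$ where some $t_j$ vanishes. So all $t_j>0$ at a maximum. The gradient of $\Psi$ vanishes there, and this is equation \eqref{eq:fix}. The last claim follows from lemma \ref{lem:hol}, applied to $[Z_j,Z_r^*]$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:criterion}]
If (a) holds, take the instanton of $SU(2)$ type with $e$ a root vector. It has $F(E_{j'}^*,E_{j''}^*)=Z_j$, so it is non-Abelian. If (b) holds, choose weight vectors in $\g_{n_1}$ and $\g_{n_2}$ with nonzero bracket. Their weights $\beta_1,\beta_2$ and $\beta_3=-\beta_1-\beta_2$ form a triangle, and proposition \ref{prop:triangle} applies.

Now suppose both conditions fail, and let $Y$ solve \eqref{eq:main}. We must show that $Y=0$. If all $\sigma_j<0$, then $[\g_{n_1},\g_{n_2}]=0$. So $W=0$, and $Y=0$ by lemma \ref{lem:id}.

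Otherwise some $\sigma_j$ is positive. For each such $j$ the space $\g_{n_j}$ contains no root vector, so $Y_j\in\ft^\C$ and $S_j=0$. By \eqref{eq:pair},
\begin{equation}\label{eq:pos}
\sigma_j|Y_j|^2=-cW\qquad\text{whenever }\sigma_j>0 .
\end{equation}
In particular $cW\leq0$. Summing \eqref{eq:pair} now gives
$$|\mu|^2=\sum_{r:\ \sigma_r<0}\big(\sigma_r|Y_r|^2+cW\big).$$
If some $\sigma_r$ is negative, this forces $W=0$. If none is, pick $j$ with $n_j\neq0$; then $\g_{n_j}=0$, and again $W=0$. Lemma \ref{lem:id} and \eqref{eq:pos} now give $Y=0$.
\end{proof}

\begin{remark}\label{rem:SO3}
Let $G=SO(3)$ and $n_1n_2n_3\neq0$. Then $[\g_{n_1},\g_{n_2}]=0$, so lemma \ref{lem:id} shows that $Y_j\ne0$ requires $\sigma_j>0$. This recovers the criterion of \cite{BO} for all $\varphi$ with $\Delta\neq0$, including those on the walls $\sigma_j=0$.
\end{remark}

\begin{corollary}\label{cor:SO5}
If all $\sigma_j<0$, there are irreducible invariant instantons with gauge groups $SO(5)$ and $G_2$.
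\end{corollary}
\begin{proof}
Let $\alpha_1,\alpha_2$ be the simple roots and define $\lambda$ by $\langle\alpha_j,\lambda\rangle=n_j$. Apply proposition \ref{prop:triangle} to $(\alpha_1,\alpha_2,-\alpha_1-\alpha_2)$, and then lemma \ref{lem:hol}.
\end{proof}

\subsection{Two examples with all $\sigma_j$ negative}\label{ss:examples}

\begin{example}
The tri-Sasakian structure on $X_{1,1}$ has $a=(2,1,1)$, $c=2$, $\sigma=(-6,-1,-1)$ and $n=(0,3,-3)$. Using the triangle $(0,\beta,-\beta)$, we see that $P_\lambda$ carries a non-Abelian invariant instanton if and only if a root takes the value $3$ on $\lambda$. For $SO(3)$, with $h=[e,e^*]$ and $[h,e]=2e$, an irreducible solution is
$$\lambda=\tfrac32h,\qquad Y=\big(\tfrac14h,\ \tfrac{\sqrt3}2e,\ \tfrac{\sqrt3}2e^*\big).$$
The October 2016 version of \cite{BO} states that no such instanton exists; its case splitting does not allow $Y_2$ and $Y_3$ to be nonzero together. Additional components of the $SO(3)$ ansatz on the exceptional spaces are also treated in \cite{CS}, and we claim no priority for this solution.
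\end{example}

\begin{example}\label{ex:wall}
On $X_{1,2}$ take $a=(1,1,2)$. Then $n=(-1,5,-4)$, $p=(2,2,1)$, $\Delta=-2$ and $\sigma=(1-c,1-c,-2-2c)$. Varying $D$, we let $c$ range over $(1,\infty)$, where all $\sigma_j<0$.

Let $G=PU(4)$, and let $\lambda$ take the values $-1,-1,5$ on the simple roots. The triangle $(\alpha_2,\alpha_3,-\alpha_2-\alpha_3)$ and the single $\gamma=\alpha_1$ of type $1$ form a system. Its root vectors span the spaces $\g_{n_j}$. We claim that $P_\lambda$ has a non-Abelian invariant instanton for $c<2$, and none for large $c$.

Let $c<2$. Maximize \eqref{eq:Psi} over the $\mu\in\ft$ with all $t_j\geq0$ and $t_\gamma\geq0$. The maximum exists and is positive, so all $t_j>0$ there. It satisfies \eqref{eq:fix} with a Lagrange multiplier $x_\gamma\geq0$ such that $x_\gamma t_\gamma=0$. If $x_\gamma>0$, the resulting instanton is non-Abelian because $[Z_1,Z_3^*]$ is a nonzero root vector. If $x_\gamma=0$, the triangle alone gives an instanton with $Z_j=z_je_{\beta_j}$ and $z_j>0$. By \eqref{eq:curv} it is non-Abelian unless all $z_j=1$. But that would give $t_\gamma=p_3-p_1-\sigma_1=c-2<0$.

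Now let $c$ be large and let $Y\neq0$ be any solution. Then $W>0$ by lemma \ref{lem:id}, and \eqref{eq:main} gives $t_j|y_{\beta_j}|^2=cW$. Hence $t_j>0$ and $|y_{\beta_j}|^2=t_{j'}t_{j''}/c^2\leq4$. So $t_\gamma\geq c-5>0$, which forces $y_\gamma=0$. Thus $\mu$ is a fixed point of $\mu\mapsto c^{-2}\sum t_{j'}t_{j''}\beta_j$. On the convex set where all $t_j\geq0$ this map has Lipschitz constant $O(1/c)$, so its only fixed point is $\sum p_j\beta_j$. It follows that $Z_j=\rho(E_j)$ for a homomorphism $\rho:\su(3)\to\g$. The values of $F$ are then multiples of $\lambda-\rho(u)$, which commutes with the image of $\Lambda$. So the holonomy is Abelian.
\end{example}

\section{Irreducible instantons}\label{sec:irreducible}

In this section $G$ is simple and adjoint. In \ref{ss:dynkin} we attach a system to its Dynkin diagram and show that the corresponding solutions are irreducible. In \ref{ss:long} we produce these solutions.

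\subsection{Systems from Dynkin diagrams}\label{ss:dynkin}

Number the simple roots $\alpha_1,\dots,\alpha_\ell$ as in Bourbaki. Declare the following to be singles, where $n\geq1$.
$$\begin{array}{l|l}
\text{diagram}&\text{singles}\\ \hline
A_{4n+2},\ B_{2n},\ C_{2n},\ G_2,\ F_4,\ E_8&\text{none}\\
A_{2n+1},\ B_{2n+1},\ C_{2n+1}&\alpha_1\\
D_{2n+3},\ E_7&\alpha_\ell\\
A_{4n},\ D_{2n+4}&\alpha_1,\ \alpha_\ell\\
E_6&\alpha_1,\ \alpha_2
\end{array}$$
Only $A_1$, $A_2$ and $D_4$ are missing from the table. In each case the remaining vertices split uniquely into adjacent pairs, which we call \emph{dominoes}. Every single is a leaf joined to a domino by a simple edge, and no two singles have the same neighbour.

Fix $r\in\{1,2,3\}$. Give the simple roots the types $r'$ and $r''$, in such a way that adjacent vertices have different types exactly when they form a domino. There are two ways to do this, as the diagram is a tree. Complete each domino $\{\alpha,\alpha'\}$ to a triangle by giving $-\alpha-\alpha'$ the type $r$. Since $G$ is adjoint, the conditions $\langle\alpha,\lambda\rangle=n_j$, for simple $\alpha$ of type $j$, define a bundle $P_\lambda$.

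These triangles and singles form a system. Indeed, simple roots of different types in different members are not adjacent, so their sum is not a root. Every other vector in property 2 has coefficients of both signs in the simple roots.

No nontrivial automorphism of the diagram preserves the types:
\begin{itemize}
\item For $A_\ell$ with $\ell$ even, the number of dominoes is odd, so $\alpha_1$ and $\alpha_\ell$ have different types.
\item For $A_\ell$ with $\ell$ odd, $\alpha_1,\alpha_2$ have the same type, while $\alpha_{\ell-1},\alpha_\ell$ do not.
\item For $D_\ell$ the types of $\alpha_{\ell-1},\alpha_\ell$ differ, and for $E_6$ those of $\alpha_3,\alpha_5$ differ.
\end{itemize}

We identify the holonomy by means of a regular nilpotent element, as is done for differential Galois groups in \cite{FG}. This uses the following classification \cite{Dy,SS}. \emph{Let $\fa$ be a proper subalgebra of a simple complex Lie algebra, reductive in it and containing a regular nilpotent element. Then $\fa$ is a principal $\mathfrak{sl}_2$, or is $G_2\subset B_3$, or is contained in one of}
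$$C_n\subset A_{2n-1},\qquad B_n\subset A_{2n},\qquad B_{n-1}\subset D_n,\qquad F_4\subset E_6.$$
The last four are the fixed subalgebras of outer automorphisms.

\begin{lemma}\label{lem:irr}
Any instanton obtained from one of these systems by lemma \ref{lem:ansatz} is irreducible.
\end{lemma}
\begin{proof}
Let $\fa$ be generated by the $Y_j,Y_j^*$. By lemma \ref{lem:hol} it suffices to show that $\fa=\g^\C$. As $\fa$ is the complexification of a subalgebra of $\g$, it is reductive in $\g^\C$. It contains $E=Y_{r'}+Y_{r''}$. This is a combination of the simple root vectors with no zero coefficient, so it is regular nilpotent. We rule out the proper subalgebras listed above.

First, $Y_{r'},Y_{r''}$ span a plane of nilpotent elements, and $\mathfrak{sl}_2$ contains no such plane.

Second, in type $B_3$ one of $Y_{r'},Y_{r''}$ is a short root vector, with Jordan type $(3,1^4)$ on $\C^7$. The nonzero nilpotent elements of $G_2$ have types $(2^2,1^3)$, $(3,2^2)$, $(3^2,1)$ and $(7)$.

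Finally, suppose an outer automorphism fixes $\fa$ pointwise. It preserves the unique Borel subalgebra containing $E$, and hence its nilradical $\mathfrak n$. It permutes the simple root lines in $\mathfrak n/[\mathfrak n,\mathfrak n]$ by a nontrivial automorphism of the diagram. Since it fixes $Y_{r'}$, this permutation preserves the types, a contradiction.
\end{proof}

For $D_4$, with roots $\pm\epsilon_a\pm\epsilon_b$, we use instead the two triangles
\begin{align*}
(\beta_1,\beta_2,\beta_3)&=(\epsilon_1-\epsilon_2,\ \epsilon_2-\epsilon_3,\ \epsilon_3-\epsilon_1),\\
(\gamma_1,\gamma_2,\gamma_3)&=(\epsilon_4-\epsilon_1,\ -\epsilon_2-\epsilon_4,\ \epsilon_1+\epsilon_2).
\end{align*}
Here $\beta_1,\beta_2,\gamma_1,\gamma_2$ is a basis of the root lattice, so property 1 defines $\lambda$. Property 2 holds because $\langle\beta_j,\gamma_j\rangle=-1$ and $\langle\beta_j,\gamma_r\rangle\geq0$ for $r\neq j$.

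Lemma \ref{lem:irr} holds for this system too. The bracket $[Y_1,Y_2^*]$ is a nonzero root vector for $\epsilon_1+\epsilon_4$, so $\fa$ contains $\epsilon_1+\epsilon_4\in\ft$. This element takes different values on $\beta_j$ and $\gamma_j$, for each $j$. Hence $\fa$ contains all six root vectors and their adjoints, and these generate $\g^\C$.

\subsection{Existence for long circle fibres}\label{ss:long}

\begin{proof}[Proof of theorem \ref{thm:all}]
The hypothesis on $D$ means that $c$ is negative and $|c|$ is large. So $\sigma_j=|c|a_j+O(1)$ is positive, and $SO(3)$ is covered by theorem \ref{thm:criterion}. All constants below depend only on $a_1,a_2,a_3$.

Choose $r$ with $a_r$ maximal. As $\Delta\neq0$ and $\sum q_j=0$, the $a_j$ are not all equal. Hence $a_r>\frac12(a_{r'}+a_{r''})$. For $G$ not of type $A_1$ or $A_2$, take the system of section \ref{ss:dynkin}. Its singles are mutually orthogonal, and each of its roots is orthogonal to all but at most $12$ of its roots. Write $a_\beta=a_j$ if $\beta$ has type $j$.

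Assign a number $x_\beta\in[0,12a_r^2]$ to each root $\beta$ of each triangle. Put $\mu=\sum x_\beta\beta+\sum x_\gamma\gamma$, where the coefficients of the singles $\gamma$ are determined by the conditions $t_\gamma=0$. Then
$$x_\gamma=|c|\frac{a_\gamma}{|\gamma|^2}+O(1),\qquad -t_\beta=|c|\,b_\beta+O(1),\qquad b_\beta=a_\beta-\sum_\gamma a_\gamma\frac{\langle\beta,\gamma\rangle}{|\gamma|^2}.$$
If there are no singles, then $b_\beta=a_\beta$. Otherwise $b_\beta$ is $a_\beta$ or $\frac32a_\beta$ when $\beta$ is simple. When $\beta=-\alpha-\alpha'$, at most two singles are adjacent to $\{\alpha,\alpha'\}$, and they have different types. So
$$0<a_r-\tfrac12(a_{r'}+a_{r''})\leq b_\beta\leq a_r .$$

Therefore, once $|c|$ exceeds a bound independent of $G$, we have $x_\gamma>0$ and $0<-t_\beta\leq2a_r|c|$. As $N^2\geq\frac13$, the map
$$x_{\beta_j}\longmapsto\frac{t_{j'}t_{j''}}{c^2N^2}$$
sends the cube with sides $[0,12a_r^2]$ continuously into itself. By Brouwer's theorem it has a fixed point, which solves \eqref{eq:fix}. Lemmas \ref{lem:ansatz} and \ref{lem:irr} give an irreducible instanton.

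For $PU(3)$, suppose $a_j/a_{j'}\in(\frac12,2)$. Take the system with two singles, $\alpha_1$ of type $j$ and $-\alpha_2$ of type $j'$. The conditions $t_\gamma=0$ are $2x+x'=\sigma_j$ and $x+2x'=\sigma_{j'}$. Their solution is positive for large $|c|$. The resulting $Z_j,Z_{j'}$ and their adjoints generate $\g^\C$, and $[Z_j,Z_{j'}^*]\neq0$. So the instanton is irreducible by lemma \ref{lem:hol}.
\end{proof}

\section{The nearly parallel structures}\label{sec:np}

We first compute $c$ and the $\sigma_j$ for the nearly parallel structures. We then prove theorems \ref{thm:np} and \ref{thm:unstable}.

\subsection{The parameters}

Scale so that $|a|=1$. By \eqref{eq:MC}, the equation $d\varphi=\kappa\psi$ reads
$$\kappa V=1,\qquad 4V-D(q_{j'}a_{j''}+q_{j''}a_{j'})=\kappa p_j.$$
Solving for the $Dq_j$ gives
\begin{equation}\label{eq:np}
2VDq_j=f(a_j),\qquad f(x)=x(3-8x).
\end{equation}
Since $\sum q_j=0$, the point $(a_1,a_2,a_3)$ lies on the circle $\sum a_j=1$, $\sum a_j^2=\frac38$. There $\frac16\leq a_j\leq\frac12$ and $p_j=\frac5{16}-a_j(1-a_j)$. From \eqref{eq:sigma} we get
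\begin{equation}\label{eq:npsigma}
c=\tfrac12,\qquad s_j:=2\sigma_j=6a_j^2-7a_j+\tfrac54\ \leq\ \tfrac14 .
\end{equation}
In particular $\Delta\neq0$, and $\sigma_j\geq0$ exactly when $a_j\leq(7-\sqrt{19})/12$. This bound is less than $\frac14$, so it holds for at most one $j$.

Using the Weyl group and $u\mapsto-u$, assume $0\leq k\leq l$. Consider the arc of the circle on which $a_1\leq a_2\leq a_3$ and $a_2\geq\frac38$. It joins
$$\big(\tfrac{5-\sqrt5}{16},\tfrac38,\tfrac{5+\sqrt5}{16}\big)\qquad\text{to}\qquad\big(\tfrac16,\tfrac5{12},\tfrac5{12}\big),$$
and each $a_j$ is monotone along it. The ratio $f(a_2)/f(a_1)$ goes from $0$ to $-\frac12$, so it takes the value $q_2/q_1=-k/(k+l)$. This gives a solution of \eqref{eq:np} with $D<0$, which is $\varphi^-$. On the arc $a_1<0.175$ and $a_3-a_2<0.08$. Hence, for $\varphi^-$,
\begin{equation}\label{eq:range}
\tfrac15\leq s_1\leq\tfrac14,\qquad 0\leq s_2-s_3=(a_3-a_2)(1+6a_1)\leq\tfrac16 .
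\end{equation}

\begin{remark}
By theorem \ref{thm:criterion}, for any $G$, the bundle $P_\lambda$ has a non-Abelian invariant instanton for $\varphi^-$ if and only if a root takes the value $k-l$ on $\lambda$. For the other nearly parallel structure $\varphi^+$, the sign change in \eqref{eq:npsigma} is the threshold $k/l\approx0.7577$ found in \cite{CS}. For larger $k/l<1$ there is no irreducible invariant $SO(3)$-instanton, but corollary \ref{cor:SO5} still gives irreducible instantons for $SO(5)$.
\end{remark}

\subsection{Irreducible $G_2$-instantons for $\varphi^-$}

\begin{proof}[Proof of theorem \ref{thm:np}]
The group $SO(3)$ is covered by $\sigma_1>0$. For the others, take the system of section \ref{ss:dynkin} with $r=2$ and with $\alpha_1$ of type $1$. Then every single has type $1$. By lemma \ref{lem:irr}, it is enough to satisfy the hypotheses of lemma \ref{lem:ansatz}.

\medskip\noindent\textbf{Step 1: the equations.}
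Put $\check\alpha=2\alpha/|\alpha|^2$, except that $\check\alpha=\alpha$ for the short simple root of $B_\ell$. Then $\check\alpha=\alpha/N^2$ on every domino. Write $2\mu=\sum v_\alpha\check\alpha$, summed over the simple roots. If $\{\alpha,\alpha'\}$ is a domino, define $\nu_\alpha$ by
$$\langle\alpha,2\mu\rangle=2v_\alpha-v_{\alpha'}-\nu_\alpha .$$
Then $\nu_\alpha$ is a sum of at most two terms $v_\gamma$, possibly equal, with $\gamma$ of the same type as $\alpha$. (For the short simple root of $B_\ell$ it is $v_\alpha$ itself.) Two terms occur only at $\alpha_2$ in $F_4$ and at $\alpha_4$ in $E_7$ and $E_8$. These roots have type $3$, and their partners have $\nu=0$. We call their dominoes \emph{special}.

On a given domino, let $P,\nu_1$ be the values of $v,\nu$ at the root of type $1$. Let $Q,\nu_3$ be those at the root of type $3$. Put $\tau_j=2t_j$, so that $\sum\tau_j=1$. Equation \eqref{eq:fix} and the definition of the $t_j$ become
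\begin{align}
P&=2\tau_3(\tau_2-\tau_1),& Q&=2\tau_1(\tau_2-\tau_3),\label{eq:PQ}\\
\tau_1+s_1&=2P-Q-\nu_1,&\tau_3+s_3&=2Q-P-\nu_3.\label{eq:loc}
\end{align}
For a single $\gamma$ with neighbour $\alpha$, the condition $t_\gamma=0$ is
\begin{equation}\label{eq:single}
v_\gamma=\tfrac12(s_1+v_\alpha).
\end{equation}
We need a solution with all $\tau_j>0$ and $v_\gamma>0$.

Let $K$ be the box in which $v_\alpha\in[0,\frac25]$ for $\alpha$ of type $1$, and $v_\alpha\in[-\frac19,\frac9{100}]$ for $\alpha$ of type $3$. Given $v\in K$, we compute the $\nu$'s from $v$ and solve \eqref{eq:PQ}--\eqref{eq:loc} on each domino for new values of $P,Q$. We update the singles by \eqref{eq:single}. We show that this defines a continuous map $K\to K$.

\medskip\noindent\textbf{Step 2: solving on one domino.}
Put $\tau=\tau_1$, $d=\tau_2-\tau_3$ and $w=\nu_1+2\nu_3-(s_2-s_3)$. Substitute \eqref{eq:PQ} into \eqref{eq:loc} and use $\sum s_j=-1$. The result is equivalent to
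\begin{equation}\label{eq:taud}
(1+6\tau)d=w,\qquad 1-5\tau+3\tau^2-d^2=s_1+\nu_1 .
\end{equation}
By \eqref{eq:range}, on a domino which is not special we have $0\le\nu_1\le\frac25$ and $-\frac7{18}\leq w\leq\nu_1+0.18$. On a special one, $\nu_1=0$ and $-\frac{11}{18}\leq w\leq0.36$. In both cases
$$w^2<\tfrac38,\qquad w^2+\nu_1<\tfrac34 .$$
Consider
$$H(\tau)=1-5\tau+3\tau^2-\frac{w^2}{(1+6\tau)^2}-s_1-\nu_1 .$$
Then $H(0)>0$ and $H(\frac15)\leq\frac3{25}-\frac15<0$. Also $H'(\tau)\leq-5+6\tau+\frac92(1+6\tau)^{-3}$. This bound is convex and negative at $0$ and $\frac15$, so $H'<0$ between them. Thus \eqref{eq:taud} has a unique solution with $\tau\in(0,\frac15)$, and it depends continuously on $v$. As $|d|\leq\frac{11}{18}<1-\tau$, all three $\tau_j$ are positive.

\medskip\noindent\textbf{Step 3: the box is preserved.}
We have $Q=\frac{2\tau}{1+6\tau}\,w$, and the factor in front of $w$ lies in $(0,\frac2{11})$. Hence $Q\geq-\frac2{11}\cdot\frac{11}{18}=-\frac19$. For the upper bound there are two cases.
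\begin{itemize}
\item If $\nu_1\leq\frac15$, then $w\leq0.38$ and $Q<0.07$.
\item If $\nu_1>\frac15$, then $1-5\tau+3\tau^2>\frac25$, so $\tau<\frac2{15}$. Then $Q\leq\frac4{27}\cdot0.58<0.09$.
\end{itemize}
Next, $2P=\tau+Q+s_1+\nu_1\geq\frac15-\frac19>0$. For the upper bound there are again two cases.
\begin{itemize}
\item If $\tau\leq\frac1{16}$, then $\tau+Q=\tau(1+2d)\leq0.135$, so $2P\leq0.785$.
\item If $\tau>\frac1{16}$, then \eqref{eq:PQ} gives $P\leq\frac12(1-2\tau)^2<\frac{49}{128}$.
\end{itemize}
In both, $P<\frac25$. Finally, \eqref{eq:single} gives $\frac1{10}\leq v_\gamma\leq\frac{13}{40}$.

So we have a continuous map $K\to K$. Brouwer's theorem provides a fixed point, and this is the required solution.
\end{proof}

\subsection{Yang-Mills instability}

As in \cite{BO}, we restrict the energy to a two-parameter family of invariant connections.

\begin{proof}[Proof of theorem \ref{thm:unstable}]
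Relabel cyclically so that $j=1$ in definition \ref{def:su2}. The element $\lambda_0=\lambda-\frac12n_1h$ commutes with $e$ and $e^*$, so it is orthogonal to $h$. Let $\chi$ be the linear form on real diagonal matrices with $\chi(u)=1$ and $\chi(\delta)=0$, where $\delta=\sum p_jh_j$. For $z>0$ and $b\in\mathbb{R}$, define an invariant connection by $Z_1=\sqrt z\,e$, $Z_2=Z_3=0$ and
$$\Lambda(T)=\big(\tfrac12(T_{11}-T_{22})+b\,\eta(iT)\big)h+\chi(T)\lambda_0\qquad(T\text{ real diagonal}).$$
The instanton is the point $z=\sigma_1/(2p_1)$, $b=-a_1/V$.

Put $\eta_j=\eta(ih_j)=f(a_j)/(4V)$. Using $|h|^2=2|e|^2$, we find $|F|^2=8|e|^2\cE(z,b)+\mathrm{const}$, where
$$\cE=\frac{(z-1-b\eta_1)^2}{a_1^2}+\sum_{j=2,3}\frac{(\frac12-b\eta_j)^2}{a_j^2}+\frac z{p_1}+\frac{2b^2z}{a_1}.$$
The four terms come from the components of $F$ along $\omega_1$, along $\omega_2$ and $\omega_3$, along $\theta_2\wedge\theta_3$, and along $\eta\wedge\theta_1$, together with their conjugates. Since $\sum(3-8a_j)^2=3$, at the instanton we have
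$$\cE_{zz}=\frac2{a_1^2},\qquad \cE_{zb}=-\frac3{2a_1V},\qquad \cE_{bb}=\frac{\frac38+2\sigma_1}{V^2}.$$
The determinant of this Hessian is $(4\sigma_1-\frac32)/(a_1V)^2$. It is negative, because $\sigma_1\leq\frac18$ by \eqref{eq:npsigma}. The instanton is Yang-Mills, hence a critical point of $\cE$. So it is a saddle, and is unstable.

For the last claim, recall that at most one $\sigma_j$ is nonnegative. By remark \ref{rem:SO3}, an irreducible invariant $SO(3)$-instanton is then of $SU(2)$ type.
\end{proof}

\section{Questions for further work}

The following are not settled by the results above.
\begin{enumerate}
\item On the wall $\Delta=0$ the instanton $A_\lambda$ need not exist. The groups $U(1)$ and $SO(3)$ are treated there in \cite{BO}. What is the criterion for general $G$? The same question arises for the homogeneous coclosed structures on $X_{1,1}$ and $X_{1,-1}$ which lie outside $\cC$.
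\item When all $\sigma_j<0$, find all the further walls, such as the one detected in example \ref{ex:wall}, at which non-Abelian instantons appear.
\item Which of the simple groups missing from theorem \ref{thm:np} occur for $\varphi^-$? Does $\varphi^+$ have irreducible invariant instantons of unbounded rank?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BO} G.~Ball and G.~Oliveira, \emph{Gauge theory on Aloff-Wallach spaces}, Geom. Topol. \textbf{23} (2019), 685--743. We refer to the version of October 2016, arXiv:1610.04557.

\bibitem{CMS} F.~M.~Cabrera, M.~D.~Monar and A.~F.~Swann, \emph{Classification of $G_2$-structures}, J. London Math. Soc. (2) \textbf{53} (1996), 407--416.

\bibitem{CS} H.~Chi and E.~Sol\'e-Farr\'e, \emph{Gauge theory on cohomogeneity one Spin(7)-manifolds from Aloff--Wallach spaces}, arXiv:2610.27686 (2026).

\bibitem{DS} S.~K.~Donaldson and E.~P.~Segal, \emph{Gauge theory in higher dimensions, II}, Surv. Differ. Geom. \textbf{16} (2011), 1--41.

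\bibitem{Dy} E.~B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 111--244.

\bibitem{FG} E.~Frenkel and B.~Gross, \emph{A rigid irregular connection on the projective line}, Ann. of Math. (2) \textbf{170} (2009), 1469--1512.

\bibitem{G} J.~C.~Geipel, \emph{Sasakian quiver gauge theory on the Aloff-Wallach space $X_{1,1}$}, arXiv:1605.03521 (2016).

\bibitem{HN} D.~Harland and C.~N\"olle, \emph{Instantons and Killing spinors}, J. High Energy Phys. (2012), no.~3, 082.

\bibitem{HILP} A.~S.~Haupt, T.~A.~Ivanova, O.~Lechtenfeld and A.~D.~Popov, \emph{Chern-Simons flows on Aloff-Wallach spaces and Spin(7)-instantons}, arXiv:1104.5231 (2011).

\bibitem{Kn} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry, Vol.~I}, Interscience, 1963.

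\bibitem{SS} J.~Saxl and G.~M.~Seitz, \emph{Subgroups of algebraic groups containing regular unipotent elements}, J. London Math. Soc. (2) \textbf{55} (1997), 370--386.

\bibitem{W} H.-C.~Wang, \emph{On invariant connections over a principal fibre bundle}, Nagoya Math. J. \textbf{13} (1958), 1--19.

\end{thebibliography}

\end{document}
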